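\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}

\title{A cancellation-free content formula\\
for the characters of the symmetric group\\ and their deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We expand the normalized characters of the symmetric group in monomial functions of the contents. The expansion has no cancellation, and has exactly one term for each permutation of the given cycle-type. We also obtain cancellation-free content formulas for Jack, Macdonald, spin and Hecke characters.
\end{abstract}

\section{Introduction}

The normalized character $\hat\chi^\la_\mu$ of the symmetric group is a symmetric function of the contents of $\la$~\cite{KO,CGS}. Lassalle~\cite[Theorem 6]{La} computed this function for every cycle-type $\mu$. His answer is a multiple sum over pairs of triangular matrices, whose terms involve Stirling numbers and auxiliary functions, themselves given by multiple sums. Massive cancellations occur, and neither the signs nor the meaning of the final coefficients can be read from it. The same is true of the residue formula of Rattan and \'Sniady~\cite{RS}.

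Formulas without cancellation have since been found in other coordinates: the multirectangular coordinates~\cite{Fe} and the free cumulants~\cite{DFS}. The first has been extended to Jack characters by Ben Dali and Do\l\k{e}ga~\cite{BD}, and a spin analogue is given in~\cite{MS}. For the contents, the positive formulas of~\cite{MN} and the expansions of~\cite{La3} concern the inverse problem, which is to expand a given symmetric function in characters. For Jack characters the existence of a content expansion and bounds for its degree are known~\cite{Sn}; see also~\cite{Th} for the corresponding operators. To our knowledge, no cancellation-free formula for this expansion was available, even for the symmetric group.

We give such a formula here, for all $\la$ and $\mu$. In the classical case, with $|\la|=n$ and $|\mu|=k$, it reads
\[
\frac{n(n-1)\cdots(n-k+1)}{z_\mu}\,\hat\chi^\la_{\mu,1^{n-k}}
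=\sum_{\pi}(-1)^{l(\mu)-m}\sum_{1\le i_1<\cdots<i_m\le n}c_{i_1}^{\nu_1}\cdots c_{i_m}^{\nu_m}.
\]
Here $c_1,\ldots,c_n$ are the contents of $\la$, the permutation $\pi\in S_k$ runs over the class of cycle-type $\mu$, and $(\nu_1,\ldots,\nu_m)$ is an elementary statistic of $\pi$. The sign depends only on $m$, so every coefficient counts permutations.

The same sum, with simple weights, gives the Jack characters for every value of the parameter (Theorems 4 and 5). A part of it gives the spin characters (Theorem 6). The absence of cancellation persists for Macdonald polynomials (Theorem 3), and this yields a formula for the characters of Hecke algebras (Theorem 7).

Our method does not remove cycles from $\mu$, as the Murnaghan rule does. It builds $\la$ one node at a time, with an explicit operator which depends only on the content of the new node (Theorem 2). This operator is made from the Lax operator of Nazarov and Sklyanin~\cite{NS1,NS2}, whose eigenvectors were studied by Mickler and Moll~\cite{MM,Mi1,Mi2}. The closest earlier constructions add a whole row to $\la$~\cite{BD,BA}.

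\section{Notations}

We follow~\cite{Ma} for partitions and symmetric functions. We write $|\mu|$, $l(\mu)$ and $m_i(\mu)$ for the weight, length and multiplicities of $\mu$, and $z_\mu=\prod_i i^{m_i(\mu)}m_i(\mu)!$. The algebra $\Lambda=\mathsf R[p_1,p_2,\ldots]$ is graded by $\deg p_k=k$. Infinite sums are taken in its completion.

\subsection{Characters}

Let $\al>0$ and $\beta=1-\al$. Let $J_\la$ be the Jack polynomial, in which $p_1^{|\la|}$ has coefficient $1$. We define $\theta_\mu(\la)$, for all partitions $\mu$, by
\[J_\la(p_1+1,p_2,p_3,\ldots)=\sum_\mu\theta_\mu(\la)\,p_\mu .\]
Then $z_\mu\theta_\mu$ is the Jack character of~\cite{La2}. For $\al=1$, $|\la|=n$ and $|\mu|=k\le n$, the Frobenius formula gives
\[z_\mu\theta_\mu(\la)=(n)_k\,\hat\chi^\la_{\mu,1^{n-k}},\]
with $(n)_k=n(n-1)\cdots(n-k+1)$ and $\hat\chi^\la=\chi^\la/\dim\la$. This is the quantity computed in~\cite{La}.

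\subsection{Macdonald polynomials}

Let $0<q,t<1$, and put
\[a=(1-q)(1-t)/q,\qquad \kappa=t/q,\qquad b=\kappa-1 .\]
We use the generators $g_k$ of $\Lambda$ defined by
\[G(u)=\sum_{k\ge0}g_ku^k=\exp\sum_{k\ge1}(1-t^k)\,p_k\,u^k/k,\]
and the basis $g_\mu=\prod_i g_{\mu_i}$. Let $P_\la$ be the Macdonald polynomial, and $\tau$ the automorphism $p_k\mapsto p_k+1/(1-t^k)$. The constant term of $\tau P_\la$ is $P_\la(1,t,t^2,\ldots)$, which is not zero~\cite[VI (6.17)]{Ma}. We set
\[\Psi_\la=\frac{\tau P_\la}{P_\la(1,t,t^2,\ldots)}=\sum_\mu\Theta_\mu(\la)\,g_\mu .\]
The $\Theta_\mu$ are two-parameter versions of the $\theta_\mu$. For $|\mu|=|\la|$ they give the expansion of $P_\la$ itself. (The Macdonald characters of~\cite{BA} are, up to normalization, the power sum coefficients of the image of $\Psi_\la$ under the nabla operator.)

Let $A(w)=\sum_{r\ge0}A_rw^r$ be the substitution $p_k\mapsto p_k+(q^{-k}-1)w^k$, and
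\[V(w)=G(1/w)A(w)=\sum_{s\in\mathsf Z}V_sw^s .\]
The operator $V_s$ lowers degrees by $s$. It is known that $D=V_0$ satisfies
\begin{equation}\label{eig}
DP_\la=\delta_\la P_\la,\qquad \delta_\la=1+a\sum_{(i,j)\in\la}q^{1-j}t^{i-1}.
\end{equation}
This is the eigenvalue equation for the operator $D_0$ of~\cite{GHT}, taken with parameters $(1/q,t)$ and alphabet $(t-1)X$. We also need the Pieri rule~\cite[VI (6.24)]{Ma}: if a node $\square$ can be added to $\la$, then $P_{\la+\square}$ has a nonzero coefficient in $p_1P_\la$.

\subsection{Contents}

The content of the node $\square=(i,j)$ is
\[c_\square=\al(j-1)-(i-1)\qquad\textrm{or}\qquad x_\square=q^{j-1}t^{1-i}-1,\]
in the Jack case and in the Macdonald case respectively.

The letter $\nu$ always denotes a sequence $\nu_1\ge\cdots\ge\nu_m\ge0$ of integers in which \emph{the zeros are counted}, and we write $m(\nu)=m$. We define
\[M_\nu(x_1,\ldots,x_n)=\sum_{i_1<\cdots<i_m}\ \sum_{\eta}x_{i_1}^{\eta_1}\cdots x_{i_m}^{\eta_m},\]
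where $\eta$ runs over the distinct rearrangements of $\nu$. If $\nu$ has $l$ positive parts, $M_\nu$ is $\binom{n-l}{m-l}$ times the usual monomial symmetric function. For instance $M_{00}=\binom n2$ and $M_{20}=(n-1)\sum x_i^2$. We write $M_\nu(\la)$ for the value of $M_\nu$ on the contents of $\la$.

The next lemma uses a single property of the contents. One can add a node to each of the $r$ rows of $\la^{(r)}=(2r,2r-2,\ldots,2)$, in any order, and these $r$ nodes have distinct contents.

\begin{lem}
\textup{(i)} The functions $\la\mapsto M_\nu(\la)$ are linearly independent.

\textup{(ii)} Let $U(x)=\sum_{k\ge1}U_k(x)$, where the linear operator $U_k(x)$ raises degrees by $k$ and is a polynomial of degree at most $k$ in $x$. Assume that $f_\emptyset=1$, and that $f_{\la+\square}=(1+U(x))f_\la$ whenever $\square$ is an addable node of content $x$. Then $U(x_m)\cdots U(x_1)1$ is symmetric in $x_1,\ldots,x_m$, and
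\[f_\la=\sum_\nu M_\nu(\la)\ [x_1^{\nu_1}\cdots x_m^{\nu_m}]\,U(x_m)\cdots U(x_1)1,\qquad m=m(\nu).\]
\end{lem}
\begin{proof}
Consider a polynomial in $m$ variables, of degree at most $K$ in each. If it vanishes at all $m$-tuples of distinct elements of a set of size $r\ge K+m$, then it is zero. Indeed its product with the Vandermonde determinant has degree less than $r$ in each variable and vanishes on the whole grid.

(i) Suppose that $\sum C_\nu M_\nu(\la)=0$ for all $\la$, and let $m$ be the largest $m(\nu)$ with $C_\nu\ne0$. Choose $m$ of the $r$ nodes above, with contents $x_1,\ldots,x_m$. Add each subset of them to $\la^{(r)}$ and take the alternating sum of the relations. We get $\sum_{m(\nu)=m}C_\nu M_\nu(x_1,\ldots,x_m)=0$. For large $r$ this forces a polynomial identity, which is impossible.

(ii) Write $T=1+U$ and work modulo terms of degree larger than $K$. Products of more than $K$ operators $U$ then vanish. Let $f=f_{\la^{(2K)}}$ and $m\le K$. The vector $T(x_m)\cdots T(x_1)f$ is unchanged by permutations of the $x_i$ when these are the contents of distinct nodes among the $2K$ above. Hence it is a symmetric polynomial. By inclusion-exclusion, $U(x_m)\cdots U(x_1)f$ is symmetric for every $m$.

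Therefore the operators $U(x)$ commute on the span of all these vectors. This span is stable under $T(x)^{-1}=\sum_i(-U(x))^i$, so it contains $f_\emptyset=1$. The symmetry follows. The last formula is the expansion of $f_\la=T(x_n)\cdots T(x_1)1$, where $x_1,\ldots,x_n$ are the contents read along a standard tableau.
\end{proof}

\section{The Lax operator}

We grade $\Lambda[w]$ by $\deg w=1$, write its elements as $\psi=\sum_i\psi_iw^i$, and regard $\Lambda$ as a subspace. For $i,j\in\mathsf Z$ put $E_{ij}=\kappa^jV_{i-j}$. For $f\in\Lambda$ and $j\ge0$ we define
\[Z(fw^j)=\sum_{i\ge0}(E_{ij}f)\,w^i,\qquad \sigma(fw^j)=E_{-1,j}f .\]
Thus $Z$ preserves degrees, and $\sigma:\Lambda[w]\to\Lambda$ raises them by one.

Both operators have simple matrices. From the definitions, $A(w)$ sends $G(u)$ to $\Omega(uw)G(u)$, with
\begin{equation}\label{Om}
\Omega(u)=\sum_{r\ge0}\omega_ru^r=\frac{(1-u)(1-\kappa u)}{(1-u/q)(1-tu)}
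=\Big(1-\frac{au}{(1-u)(1-\kappa u)}\Big)^{-1}.
\end{equation}
In particular $\omega_0=1$ and $\omega_r\in\mathsf N[a,b]$. Summing over the sequences $r=(r_i)$ with $0\le r_i\le\rho_i$, we obtain
\begin{equation}\label{mat}
\begin{split}
Z(g_\rho w^j)&=(1+b)^j\sum_r\Big(\prod_i\omega_{r_i}g_{\rho_i-r_i}\Big)\sum_{h=0}^{j+|r|}g_h\,w^{j+|r|-h},\\
\sigma(g_\rho w^j)&=(1+b)^j\sum_r\Big(\prod_i\omega_{r_i}g_{\rho_i-r_i}\Big)\,g_{j+|r|+1}.
\end{split}
\end{equation}

In the rest of this section $q$ and $t$ are algebraically independent over $\mathsf Q$, so that the $\delta_\la$ are all distinct. Put $\gamma(l)=(1-\kappa^{-l})/(\kappa-1)$ and
\[B(fw^j)=\sum_{i\ge0}\gamma(\min(i,j))\,(E_{ij}f)\,w^i .\]
We let $D$ act on $\Lambda[w]$ coefficientwise, and set $\mathcal D=D+aB$.

\begin{lem}
The operator $Z$ is diagonalizable, and we have
\[\mathcal DZ=Z\mathcal D,\qquad D\sigma=\sigma(\mathcal D+aZ).\]
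\end{lem}
\begin{proof}
Give $\Lambda$ the positive definite scalar product for which the $p_\mu$ are orthogonal, with square norm $z_\mu\prod_i(q^{-\mu_i}-1)/(1-t^{\mu_i})$. The adjoint of multiplication by $G(u)$ is $A(u)$, so the adjoint of $V_s$ is $V_{-s}$. Hence $Z$ is self-adjoint for $\langle\psi,\psi'\rangle=\sum_i\kappa^i\langle\psi_i,\psi'_i\rangle$. It is therefore diagonalizable in each degree.

The series $V(u)V(w)/\Omega(u/w)=G(1/u)G(1/w)A(u)A(w)$ is symmetric in $u,w$. By \eqref{Om} we have $1/\Omega(u)=1-a\sum_{h\ge1}[h]u^h$, where $[h]=1+\kappa+\cdots+\kappa^{h-1}$. Comparing the coefficients of $u^0w^s$ and $u^sw^0$, we find
\[DV_s-V_sD=a\sum_{h\ge1}[h]\,(V_{-h}V_{s+h}-V_{s-h}V_h).\]
This sum is finite on each element of $\Lambda$. With $[h]=0$ for $h\le0$, it can be rewritten
\[DE_{ij}-E_{ij}D=a\sum_{l\in\mathsf Z}\kappa^{-l}\big([l-i]-[l-j]\big)E_{il}E_{lj}.\]
Since $\kappa^{-l}[l-i]=\gamma(l)-\gamma(\min(i,l))$, we get
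\[DE_{ij}-E_{ij}D=a\sum_{l\in\mathsf Z}\big(\gamma(\min(l,j))-\gamma(\min(i,l))\big)E_{il}E_{lj}.\]
For $i\ge-1$ and $j\ge0$ the terms with $l<0$ vanish. The cases $i\ge0$ give $DZ-ZD=a(ZB-BZ)$. Since $\gamma(-1)=-1$, the case $i=-1$ gives $D\sigma-\sigma D=a\sigma B+a\sigma Z$.
\end{proof}

\begin{theorem}
Let $\square=(i,j)$ be a node which can be added to $\la$, and $z=q^{1-j}t^{i-1}$. There exists $\psi\in\Lambda[w]$ such that $Z\psi=z\psi$, $\psi_0$ is a multiple of $P_\la$, and $\sigma\psi$ is a nonzero multiple of $P_{\la+\square}$.
\end{theorem}
\begin{remark}
We claim no novelty for this statement. Such eigenvectors are constructed in~\cite{MM,Mi1} for Jack polynomials and in~\cite{Mi2} for Macdonald polynomials. We give a short proof adapted to our conventions.
\end{remark}
\begin{proof}
Since $\gamma(0)=0$, we have $\mathcal DP_\la=\delta_\la P_\la$, and $(\mathcal D\psi)_0=D\psi_0$ for any $\psi$. Decompose $P_\la=\sum_y\psi^{(y)}$ with $Z\psi^{(y)}=y\psi^{(y)}$. By Lemma 2, $\mathcal D\psi^{(y)}=\delta_\la\psi^{(y)}$. Hence $\psi_0^{(y)}$ is a multiple of $P_\la$, and
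\[D\sigma\psi^{(y)}=(\delta_\la+ay)\,\sigma\psi^{(y)}.\]
As $\delta_{\la+\square}=\delta_\la+az$, it follows that $\sigma\psi^{(z)}$ is the component of $\sigma P_\la=V_{-1}P_\la$ along $P_{\la+\square}$.

Now $A(w)$ sends $g_1$ to $g_1+aw$, whence $aV_{-1}=Dg_1-g_1D$. So this component is $z$ times that of $g_1P_\la$, which is not zero by the Pieri rule. We take $\psi=\psi^{(z)}$.
\end{proof}

\section{Adding one node}

The translation $\tau$ turns the eigenvalue equation of $Z$ into a recurrence, which can be solved. This is the central step of the paper. Denoting by $w$ the multiplication by $w$, we define operators on $\Lambda$ by
\[U_k(x)=(1+x)\,\sigma\,\Big(w\big(1-(1+x)Z\big)\Big)^{k-1},\qquad U(x)=\sum_{k\ge1}U_k(x).\]

\begin{theorem}
For any node $\square$ which can be added to $\la$, we have
\[\Psi_{\la+\square}=\big(1+U(x_\square)\big)\Psi_\la .\]
\end{theorem}
\begin{proof}
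By continuity we may assume $q,t$ algebraically independent. The translation $\tau$ commutes with $A(w)$ and sends $G(u)$ to $G(u)/(1-u)$. Hence $V(w)\tau=(1-1/w)\,\tau V(w)$, that is
\[E_{ij}\,\tau=\tau\,(E_{ij}-E_{i+1,j}).\]
Take $\psi$ and $z$ as in Theorem 1, and put $\varphi=\tau\psi$. The last relation, used for $i\ge0$ and for $i=-1$, gives
\[(Z\varphi)_i=z(\varphi_i-\varphi_{i+1}),\qquad \sigma\varphi=\tau\sigma\psi-z\varphi_0 .\]
With $x=x_\square$ we have $1/z=1+x$. The first equation thus reads
\[\varphi=\varphi_0+w\big(1-(1+x)Z\big)\varphi .\]
The operator on the right raises degrees by one, so
\[\varphi=\sum_{k\ge0}\Big(w\big(1-(1+x)Z\big)\Big)^k\varphi_0.\]
The second equation becomes $(1+x)\,\tau\sigma\psi=(1+U(x))\varphi_0$. Here the left-hand side is $C\Psi_{\la+\square}$ with $C\ne0$, and $\varphi_0=C'\Psi_\la$. Constant terms give $C=C'$.
\end{proof}

\begin{remark}
The mere existence of an operator with this property can be deduced from the identity of Garsia, Haiman and Tesler~\cite{GHT}, which expresses $\Psi_\la$ through the nabla operator. Our $U_k$ are related to the shuffle elements of Negu\c{t}~\cite{Ne}. What matters below is their factorized form, which displays all signs.
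\end{remark}

\section{The case of two parameters}

Let us write $U_k(x)=(-1)^{k-1}F_k(x)$, so that
\[F_k(x)=(1+x)\,\sigma\,\Big(w\big(x+(1+x)(Z-1)\big)\Big)^{k-1}.\]

\begin{theorem}
For all partitions $\la,\mu$ we have
\[\Theta_\mu(\la)=\sum_\nu(-1)^{|\mu|-m(\nu)}\,\mathcal N_{\mu\nu}(a,b)\,M_\nu(\la),\]
where, with $m=m(\nu)$,
\[\mathcal N_{\mu\nu}(a,b)=[g_\mu\,x_1^{\nu_1}\cdots x_m^{\nu_m}]\sum_{\substack{k_1+\cdots+k_m=|\mu|\\ k_i\ge1}}F_{k_m}(x_m)\cdots F_{k_1}(x_1)1 .\]
The expansion is finite and unique. The matrices of $\sigma$, $w$ and $Z-1$ in the basis $g_\rho w^j$ have entries in $\mathsf N[a,b]$. Hence this expression involves no subtraction, and $\mathcal N_{\mu\nu}\in\mathsf N[a,b]$.
\end{theorem}
\begin{proof}
The expansion and its uniqueness follow from Theorem 2 and Lemma 1. Only the $\nu$ with $m(\nu)\le|\mu|$ and $|\nu|\le|\mu|$ occur. By \eqref{mat} the entries of $\sigma$ and $Z$ lie in $\mathsf N[a,b]$. In $Z(g_\rho w^j)$, the term with $r=0$ and $h=0$ is $(1+b)^jg_\rho w^j$. So the entries of $Z-1$ lie in $\mathsf N[a,b]$ too.
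\end{proof}

The first cases are
\[\Theta_1=M_1+M_0,\qquad \Theta_2=a(M_{11}+M_{10}+M_{00})-(1+b)(M_2+M_1).\]

\section{A sum over the conjugacy class}

For Jack characters, and in particular for the symmetric group, the terms of the expansion can be indexed by permutations.

\subsection{Weight of a permutation}

Permutations are composed from right to left, and $(j,j)$ is the identity. Given $\pi\in S_k$, put $\pi_k=\pi$. For $j=k-1,\ldots,1$, let $h_j=\pi_{j+1}^{-1}(j+1)$ and
\[\pi_j=\begin{cases}\pi_{j+1}&\textrm{if } h_j=j+1,\\
(h_j,j)\,\pi_{j+1}\,(h_j,j+1)&\textrm{if } h_j\le j.\end{cases}\]
In both cases $\pi_j$ fixes $j+1$, so it belongs to $S_j$. The map $\pi_{j+1}\mapsto(\pi_j,h_j)$ is a bijection from $S_{j+1}$ onto $S_j\times\{1,\ldots,j+1\}$. We call the index $j$
\begin{itemize}
\item a \emph{break} if $h_j=j+1$, and a \emph{loop} if $h_j=j$;
\item a \emph{cut} if $h_j<j$ and $h_j,j$ lie in the same cycle of $\pi_j$;
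\item a \emph{join} if $h_j<j$ and $h_j,j$ lie in different cycles of $\pi_j$.
\end{itemize}
Let $m(\pi)-1$ be the number of breaks. Splitting $\{1,\ldots,k\}$ after each break gives $m=m(\pi)$ intervals, called blocks and numbered from left to right. Let $r(j)$ be the number of the block containing $j$, and $d_j+1$ the length of the cycle of $\pi_j$ containing $j$. The weight of $\pi$ is
\[W_\pi(x_1,\ldots,x_m)=\al^{\mathrm{joins}(\pi)}\prod_{j\ \mathrm{loop}}\big(x_{r(j)}+\beta d_j\big).\]

\subsection{The formula}

For $|\mu|=k\ge1$, let $\mathcal C_\mu\subset S_k$ be the class of cycle-type $\mu$.

\begin{theorem}
Let $c_1,\ldots,c_n$ be the contents of $\la$, listed in any order. We have
\[\theta_\mu(\la)=\sum_{\pi\in\mathcal C_\mu}(-1)^{l(\mu)-m(\pi)}
\sum_{1\le i_1<\cdots<i_{m(\pi)}\le n}W_\pi\big(c_{i_1},\ldots,c_{i_{m(\pi)}}\big).\]
\end{theorem}
\begin{proof}
We first take a limit in Theorem 2. Put $t=e^{-\hbar}$, $q=e^{-\al\hbar}$ and let $\hbar\to0$. Up to terms $O(\hbar^2)$ we have $x_\square=-\hbar c_\square$, $\kappa=1-\hbar\beta$ and
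\[G(u)=1+\hbar\sum_{r\ge1}p_ru^r,\qquad A(w)=1+\hbar\al\sum_{r\ge1}rw^r\frac{\partial}{\partial p_r}.\]
Hence $Z=1+\hbar L+O(\hbar^2)$ and $\sigma=\hbar\sigma_0+O(\hbar^2)$, where $\sigma_0(fw^j)=p_{j+1}f$ and
\begin{equation}\label{L}
L(fw^j)=-\beta j\,fw^j+\sum_{r=1}^jp_rf\,w^{j-r}+\al\sum_{r\ge1}r\frac{\partial f}{\partial p_r}\,w^{j+r}.
\end{equation}
Therefore $\hbar^{-k}U_k(x_\square)$ tends to $\sigma_0(w(c_\square-L))^{k-1}$.

Multiply the component of degree $k$ of $\Psi_\la$ by $\hbar^{-k}$, for every $k$. By homogeneity we obtain the image of $P_\la$ under $p_r\mapsto p_r+\hbar^r/(1-t^r)$, divided by its constant term. Since $P_\la$ tends to a nonzero multiple of $J_\la$~\cite[VI.10]{Ma}, the limit is $J_\la(p_1+1,p_2,\ldots)$. These polynomials thus satisfy the hypothesis of Lemma 1 (ii), with the operator
\begin{equation}\label{U0}
U^0(x)=\sum_{k\ge1}\sigma_0\big(w(x-L)\big)^{k-1}.
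\end{equation}
It remains to prove that the component of degree $k$ of $U^0(x_m)\cdots U^0(x_1)1$ is
\begin{equation}\label{perm}
\sum_{|\mu|=k}(-1)^{l(\mu)-m}\,p_\mu\sum_{\pi\in\mathcal C_\mu,\ m(\pi)=m}W_\pi(x_1,\ldots,x_m).
\end{equation}

This component is the sum of $\sigma_0R_{k-1}\cdots R_1 1$ over all choices of $m-1$ breaks in $\{1,\ldots,k-1\}$, where $R_j=\sigma_0$ if $j$ is a break and $R_j=w(x_{r(j)}-L)$ otherwise. For $\pi_j\in S_j$ put $\Phi(\pi_j)=w^{d_j}p_\rho$, where $\rho$ lists the lengths of the cycles not containing $j$. Thus $\Phi(\pi_1)=1$.

If $j$ is a break, then $\sigma_0\Phi(\pi_j)=\Phi(\pi_{j+1})$. If $h_j=h\le j$, then $\pi_{j+1}$ is the conjugate of $\pi_j(h,j)(j,j+1)$ by $(h,j)\in S_j$, so that
\[\Phi(\pi_{j+1})=w\,\Phi\big(\pi_j(h,j)\big).\]
When $h\neq j$ runs over the cycle of $j$, multiplication by $(h,j)$ detaches from it a cycle of length $1,\ldots,d_j$, each length occurring once. When $h$ is one of the $r$ elements of another cycle, it merges that cycle with the cycle of $j$. These are the two sums in \eqref{L}.

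Hence $w(x-L)\Phi(\pi_j)$ is the sum of the $\Phi(\pi_{j+1})$ over $h_j\le j$, with coefficient $x+\beta d_j$ for the loop, $-1$ for a cut and $-\al$ for a join. Finally, for $\pi\in\mathcal C_\mu$ we have $\sigma_0\Phi(\pi)=p_\mu$ and
\begin{equation}\label{count}
l(\mu)=m(\pi)+\mathrm{cuts}(\pi)-\mathrm{joins}(\pi).
\end{equation}
This gives \eqref{perm}.
\end{proof}

\begin{remark}
The operator $L$ is the Lax operator of~\cite{NS1}. The terms of \eqref{U0} are close variants of the operators introduced by Chapuy and Do\l\k{e}ga~\cite{CD} for counting maps, and used in~\cite{BD}.
\end{remark}

\subsection{The coefficients}

In the next statement $N_{\mu\nu}$ is defined with $\al,\beta$ independent, of weights $2$ and $1$.

\begin{theorem}
The unique expansion of $\theta_\mu$ in the functions $M_\nu$ is
\[\theta_\mu=\sum_\nu(-1)^{l(\mu)-m(\nu)}N_{\mu\nu}(\al,1-\al)\,M_\nu,\]
where, with $m=m(\nu)$,
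\[N_{\mu\nu}(\al,\beta)=\sum_{\pi\in\mathcal C_\mu,\ m(\pi)=m}[x_1^{\nu_1}\cdots x_m^{\nu_m}]\,W_\pi\ \in\ \mathsf N[\al,\beta].\]
These polynomials have the following properties.
\begin{itemize}
\item[\textup{(i)}] $N_{\mu\nu}$ is homogeneous of weight $|\mu|-l(\mu)-|\nu|$.
\item[\textup{(ii)}] $N_{\mu\nu}=1$ for $\nu=(\mu_1-1,\ldots,\mu_{l(\mu)}-1)$. Any other $\nu$ with $N_{\mu\nu}\ne0$ satisfies $|\nu|+m(\nu)<|\mu|$.
\item[\textup{(iii)}] $N_{\mu\nu}(1,0)$ is the number of $\pi\in\mathcal C_\mu$ having $m$ blocks, which contain respectively $\nu_1,\ldots,\nu_m$ loops. If $u(\nu)$ is the number of rearrangements of $\nu$, then
\[\sum_\nu u(\nu)\,N_{\mu\nu}(1,0)=|\mu|!/z_\mu .\]
\end{itemize}
\end{theorem}
\begin{proof}
The expansion follows from Lemma 1 and \eqref{perm}. For $\pi\in\mathcal C_\mu$ we have $|\mu|=m+\mathrm{loops}+\mathrm{cuts}+\mathrm{joins}$. With \eqref{count} this gives $|\mu|-l(\mu)=\mathrm{loops}+2\,\mathrm{joins}$, whence (i).

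If $\pi$ contributes to $N_{\mu\nu}$, then $|\nu|\le\mathrm{loops}$, so $|\nu|+m\le|\mu|$. In case of equality there is no cut and no join, and the blocks have sizes $\nu_1+1,\ldots,\nu_m+1$. This determines $\pi$, whose cycles have the same sizes, and proves (ii).

For $(\al,\beta)=(1,0)$ the weight $W_\pi$ is a single monomial, which records the number of loops in each block. Since \eqref{perm} is symmetric, all rearrangements of $\nu$ occur equally often. This proves (iii).
\end{proof}

By (i) the exponents of $\beta$ in $N_{\mu\nu}$ all have the same parity. So for \emph{every} $\al>0$, all the terms contributing to a given coefficient have the same sign.

As an example, the cycle $(1,2,3)$ has two loops and weight $x_1(x_1+\beta)$. The cycle $(1,3,2)$ has one break, one join, and weight $\al$. This gives the first of the following expansions:
\begin{align*}
\theta_3&=M_2+\beta M_1-\al M_{00},\\
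\theta_{22}&=M_{11}+\al M_{00}-M_2-\beta M_1,\\
\theta_4&=M_3+3\beta M_2+(\al+2\beta^2)M_1-2\al M_{10}-2\al\beta M_{00}.
\end{align*}
For $\al=1$ we find
\[\theta_5=M_4+5M_2-3M_{20}-4M_{11}-3M_{00}+5M_{000},\]
in agreement with~\cite[Section 5]{La}. Property (iii) reads $1+5+2\cdot3+4+3+5=4!$.

\begin{remark}
By M\"obius inversion on set partitions, $(-1)^{m(\nu)}M_\nu$ is a polynomial with nonnegative coefficients in the quantities $-\sum_ic_i^r$, $r\ge0$. So when $\theta_\mu$ is written with power sums of the contents, $n$ being counted as one of them, the coefficient of a product of $s$ power sums lies in $(-1)^{l(\mu)-s}\,\mathsf Q_{\ge0}[\al,\beta]$. For $\al=1$ this weaker property also follows from the positivity in Boolean cumulants proved in~\cite{RS}.
\end{remark}

\section{Jucys-Murphy elements}

Let $X_i=\sum_{j<i}(j,i)$. A symmetric polynomial in $X_1,\ldots,X_n$ acts in the representation $\la$ by its value on the contents~\cite{Ju}. If $\mu$ has no part $1$ and $|\mu|\le n$, the sum of the permutations of cycle-type $(\mu,1^{n-|\mu|})$ acts by $\theta_\mu(\la)$, with $\al=1$. Theorem 5 therefore gives
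\[\sum_{\pi\in\mathcal C_{\mu,1^{n-|\mu|}}}\pi=\sum_\nu(-1)^{l(\mu)-m(\nu)}N_{\mu\nu}(1,0)\,M_\nu(X_1,\ldots,X_n).\]
It is classical that class sums are symmetric polynomials in the $X_i$ with integer coefficients~\cite{FH,Ju}. The formula above gives the signs of these integers and says what they count.

\section{Spin characters}

In this section scalars are complex, $\la$ has distinct parts and $\mu$ has odd parts. To a node $(i,j)$ of the shifted diagram of $\la$, with $c=j-i\ge0$, we attach $\xi=\sqrt{c(c+1)}$.

The Sergeev superalgebra $\mathcal A_n$ is generated by $S_n$ and by odd elements $\ep_1,\ldots,\ep_n$, with $\ep_i^2=1$, $\ep_i\ep_j=-\ep_j\ep_i$ for $i\ne j$, and $\pi\ep_i=\ep_{\pi(i)}\pi$. It has a basis $\ep_I\pi$, where $\ep_I$ is the increasing product of the $\ep_i$, $i\in I$. The elements $\pm\ep_I\pi$ form a group $\mathcal B_n$. Put $\bar p_r=2p_r$ for $r$ odd, and $\bar p_r=0$ for $r$ even. We use the following results of Sergeev and Nazarov~\cite{Se,Na}, see~\cite{WW} for our conventions.
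\begin{itemize}
\item[(a)] $\mathcal A_n$ is a direct sum of simple superalgebras, indexed by the strict partitions $\la$ of $n$. We denote their units by $e_\la$, and the characters of their simple supermodules by $\zeta^\la$.
\item[(b)] The Schur function $Q_\la$ is proportional to $\sum_\rho z_\rho^{-1}\zeta^\la_\rho\,p_\rho$, summed over partitions with odd parts. For such $\rho$ we have $\bar p_\rho=\sum_\la C_\la\,\zeta^\la_\rho\,Q_\la$, with constants $C_\la>0$.
\item[(c)] Let $Y=\sum_{j\le n}(1+\ep_j\ep_{n+1})(j,n+1)$. If $\square$ can be added to $\la$, then $e=e_\la e_{\la+\square}$ is not zero and $Y^2e=\xi_\square^2\,e$.
\end{itemize}
For $|\mu|=k\le n$ the normalized spin character is
\[\bar\theta_\mu(\la)=2^{k-l(\mu)}\,\frac{(n)_k}{z_\mu}\,\frac{\zeta^\la_{\mu,1^{n-k}}}{\zeta^\la_{1^n}},\]
and $\bar\theta_\mu(\la)=0$ for $k>n$. Let $\bar\tau$ be the translation $\bar p_1\mapsto\bar p_1+1$. By (b), $\bar\Psi_\la=\sum_\mu\bar\theta_\mu(\la)\bar p_\mu$ is $\bar\tau Q_\la$ divided by its constant term.

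We call $\pi\in\mathcal C_\mu$ \emph{admissible} if, for every $j$, the cycles of $\pi_j$ not containing $j$ have odd length.

\begin{theorem}
With $M_\nu$ evaluated on the numbers $c(c+1)$, the unique expansion of $\bar\theta_\mu$ is
\[\bar\theta_\mu=\sum_\nu(-1)^{l(\mu)-m(\nu)}\Big(\sum_\pi2^{\mathrm{joins}(\pi)}\Big)M_\nu .\]
The inner sum is over the admissible $\pi\in\mathcal C_\mu$ having $m=m(\nu)$ blocks, which contain respectively $2\nu_1,\ldots,2\nu_m$ loops.
\end{theorem}
\begin{proof}
On $\mathsf C[\bar p_1,\bar p_3,\ldots][w]$ define $\bar\sigma(fw^j)=\bar p_{j+1}f$. Define $\bar L$ by \eqref{L}, with $\al=2$, $\beta=0$, $\bar p_r$ in place of $p_r$, and both sums restricted to odd $r$. We begin with an analogue of Theorem 1.

Call $\ep_I\pi\in\mathcal A_{n+1}$ \emph{balanced} if $I$ meets every cycle of $\pi$ in an even number of points. Up to sign, conjugation by $\ep_j$ replaces $\ep_I$ by $\ep_j\ep_{\pi(j)}\ep_I$. So a balanced element is $\mathcal B_n$-conjugate to $\pm\pi$. Moreover $\ep_K\pi\ep_K^{-1}=\pm\pi$ only if $K$ is a union of cycles, and each cycle of length $r$ then contributes a sign $(-1)^{r-1}$. Hence there is a linear map $\Phi$ on $\mathcal A_{n+1}$, invariant under $\mathcal B_n$-conjugation and zero on unbalanced elements, such that
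\[\Phi(\pi)=w^d\,\bar p_\rho .\]
Here $d+1$ is the length of the cycle containing $n+1$, and $\rho$ lists the other lengths.

If $\ep_I\pi$ is unbalanced and $|I|$ is even, some cycle $O$ not containing $n+1$ meets $I$ in an odd number of points. Then $\ep_I\pi$ is a product of two odd elements, supported on $O$ and on its complement. They anticommute, so $\ep_I\pi$ is $\mathcal B_n$-conjugate to its negative.

We claim that $\Phi(yY)=\bar L\Phi(y)$ for all $y$. As $Y$ commutes with $\mathcal A_n$, both sides are $\mathcal B_n$-invariant. Both vanish when $|I|$ is odd, and also on even unbalanced elements by the previous paragraph. So we may take $y=\pi$. If $j$ lies in the cycle of $n+1$, then $\pi\ep_j\ep_{n+1}(j,n+1)$ is unbalanced. If $j$ lies in another cycle $O$, of length $r$, then
\[\ep_O\,\pi(j,n+1)\,\ep_O^{-1}=(-1)^{r-1}\,\pi\ep_j\ep_{n+1}(j,n+1).\]
Thus $\Phi(\pi(j,n+1))$ occurs in $\Phi(\pi Y)$ with coefficient $1$ in the first case, and $1+(-1)^{r-1}$ in the second. This proves the claim.

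For an even element $y$ of a Sergeev algebra put $\mathrm{ch}(y)=\sum_\la C_\la\zeta^\la(y)Q_\la$. Let $\mathbb E:\mathcal A_{n+1}\to\mathcal A_n$ be the $\mathcal A_n$-bimodule projection which kills the basis elements outside $\mathcal A_n$. By (b) and the above description of conjugacy, for even $y\in\mathcal A_{n+1}$ we have
\[\bar\sigma\Phi(y)=\mathrm{ch}(y),\qquad \Phi(y)_0=\mathrm{ch}(\mathbb Ey).\]

Now take $e$ as in (c), and $\xi=\xi_\square$. Put $y=e(1+Y/\xi)$ if $\xi\ne0$, and $y=e$ if $\xi=0$. Then $yY=\xi y$. For $\xi=0$ this holds because $Y$, being a sum of involutions of $\mathcal B_{n+1}$, is diagonalizable. Conjugation by $\ep_{n+1}$ fixes $e$ and changes the sign of $Y$, so $\zeta^{\la+\square}(y)=\zeta^{\la+\square}(e)>0$. Therefore $\psi=\Phi(y)$ satisfies $\bar L\psi=\xi\psi$, $\psi_0$ is a multiple of $Q_\la$, and $\bar\sigma\psi$ is a nonzero multiple of $Q_{\la+\square}$.

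For $\varphi=\bar\tau\psi$ we obtain $(\bar L\varphi)_i+\varphi_{i+1}=\xi\varphi_i$ and $\bar\tau\bar\sigma\psi=\varphi_0+\bar\sigma\varphi$. As in Theorem 2, it follows that
\[\bar\Psi_{\la+\square}=\Big(1+\sum_{k\ge1}\bar\sigma\big(w(\xi-\bar L)\big)^{k-1}\Big)\bar\Psi_\la .\]
Lemma 1 applies to strict partitions with the contents $\xi$. We expand as in Theorem 4, with $\al=2$ and $\beta=0$. Since $\bar p_r=0$ for even $r$, exactly the admissible permutations survive.

Within a block, the length of the cycle of $j$ in $\pi_j$ starts at $1$ and ends odd. A loop changes its parity, whereas a cut or a join does not. So every block has an even number of loops, and only powers of $\xi^2=c(c+1)$ occur.
\end{proof}

For instance we have
\[\bar\theta_3=M_1-2M_{00},\qquad \bar\theta_5=M_2+6M_1-6M_{10}-4M_{00}+20M_{000}.\]

\section{Application to Hecke algebras}

Consider the Hecke algebra of $S_n$, with quadratic relations $(T_i-v)(T_i+1)=0$. Let $\chi_H^\la$ be its irreducible characters. For $|\mu|=n$ let $T_\mu$ be the basis element attached to a Coxeter element of the Young subgroup $S_\mu$. In~\cite[Section 9]{La} the value $\chi_H^\la(T_\mu)$ is obtained as a combination of many characters of $S_n$. Theorem 3 gives it directly.

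Take $v>1$ and $q=t=1/v$. Then $P_\la$ is the Schur function $s_\la$, $a=(v-1)^2/v$, $b=0$, and the node $(i,j)$ has content $v^{i-j}-1$. Put
\[\Omega_{\mu\rho}=\sum_{(r_{ij})}\prod_{i,j}\omega_{r_{ij}}\ \in\ \mathsf N[a],\]
summed over the matrices of nonnegative integers with row sums $\mu$ and column sums $\rho$.

\begin{theorem}
For $|\la|=|\mu|=n$ we have
\[\frac{(v-1)^{l(\mu)}\,\chi_H^\la(T_\mu)}{s_\la(1,v^{-1},v^{-2},\ldots)}
=\sum_\nu(-1)^{n-m(\nu)}\Big(\sum_{|\rho|=n}\Omega_{\mu\rho}\,\mathcal N_{\rho\nu}(a,0)\Big)M_\nu(\la),\]
and each term of the inner sum lies in $\mathsf N[a]$.
\end{theorem}
\begin{proof}
In $\la$-ring notation, Ram's Frobenius formula~\cite[Theorem 4.14]{Ra} states that
\[\prod_ih_{\mu_i}[(v-1)X]=(v-1)^{l(\mu)}\sum_\la\chi_H^\la(T_\mu)\,s_\la .\]
For the Hall scalar product, $A_r$ is adjoint to multiplication by $h_r[(v-1)X]$. So the left-hand side of the theorem is the image under $\prod_iA_{\mu_i}$ of
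\[s_\la/s_\la(1,t,t^2,\ldots)=\sum_{|\rho|=n}\Theta_\rho(\la)g_\rho.\]
Since $A(w)$ sends $G(u)$ to $\Omega(uw)G(u)$, the image of $g_\rho$ is $\Omega_{\mu\rho}$. We conclude by Theorem 3.
\end{proof}

\section{Final remark}

Our formulas are free of cancellation as expansions in the basis $M_\nu$. The contents themselves have both signs, so the formulas do not determine the sign of an individual character value.

Two combinatorial questions remain. By Lemma 1, the numbers of loops in the successive blocks have a symmetric joint distribution on each conjugacy class. Our proof of this is indirect, and we do not know a bijective one. Secondly, the polynomials $\mathcal N_{\mu\nu}(a,b)$ are given as sums of products of the matrix entries \eqref{mat}. A model for them as simple as the weight $W_\pi$ has yet to be found.

\end{document}
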